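\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{keydef}{Key Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\chiD}{\chi_D}
\newcommand{\chiDl}{\chi_D^{\ell}}
\newcommand{\chil}{\chi^{\ell}}
\newcommand{\vph}{\varphi}

\title{Proper Distinguishing Colorings with $\Delta$ Colors\\ for Graphs with Girth at Least 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring of a graph $G$ is distinguishing if no nontrivial automorphism preserves it, and $\chiD(G)$ is the fewest colors in such a coloring. Cranston proved that $\chiD(G)\le\Delta+1$ for every connected graph $G\ne C_6$ with girth at least 5, and asked whether this holds for list coloring. We show that $\Delta$ colors suffice whenever $\Delta\ge4$, unless $G$ is a symmetric tree; for $\Delta\ge10$ this also holds for lists. We answer Cranston's question affirmatively, even for graphs with no induced 4-cycle. We also show that girth at least 5 implies $\chiD(G)\le\chi(G)+O(\sqrt\Delta)$, unless some vertex is adjacent to many leaves.
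\end{abstract}

\section{Introduction}

All graphs are finite and simple, and all colorings are proper. An automorphism $f$ \emph{preserves} a coloring $\vph$ if $\vph\circ f=\vph$. A vertex is \emph{fixed} by $\vph$ if each automorphism preserving $\vph$ maps it to itself, and $\vph$ is \emph{distinguishing} if all vertices are fixed. The \emph{distinguishing chromatic number} $\chiD(G)$ is the least $k$ such that $G$ has a distinguishing $k$-coloring. Its list version $\chiDl(G)$ is the least $k$ such that, whenever each vertex $v$ has a list $L(v)$ of $k$ colors, $G$ has a distinguishing coloring from these lists. We write $\chil(G)$ for the list chromatic number, $\Delta$ for the maximum degree, and $N[v]$ for $N(v)\cup\{v\}$. A vertex set is \emph{rainbow} if its colors are distinct. A tree is \emph{symmetric} if all its non-leaves have degree $\Delta$ and some vertex is equidistant from all its leaves.

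Collins and Trenk~\cite{CT} introduced $\chiD$. They proved that a tree with $\Delta\ge3$ has $\chiD=\Delta+1$ if it is symmetric, and $\chiD\le\Delta$ otherwise. Ferrara, Gethner, Hartke, Stolee, and Wenger~\cite{FGHSW} showed that $\chiDl=\chiD$ for trees. Confirming a conjecture from~\cite{CT}, Cranston~\cite{Cr} proved that $\chiD(G)\le\Delta+1$ for every connected $G\ne C_6$ with girth at least 5; see also~\cite{AS} for bipartite graphs. Brause, Kalinowski, Pil\'sniak, and Schiermeyer~\cite{BKPS} extended this bound to graphs with no induced 4-cycle, and studied equality for chordal graphs. For lists, Cranston proved the bound $\Delta+2$ and asked whether $\Delta+1$ suffices. Banerjee, Moln\'ar, and Gopaulsingh~\cite{BMG} determined $\chiDl$ for cycles, and proved $\chiDl\le\Delta$ for connected unicyclic graphs with girth at least 7 and $\Delta\ge3$.

Our main result saves a color in Cranston's theorem, and so determines all of its extremal graphs with $\Delta\ge4$.

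\begin{thm}\label{main}
Let $G$ be a connected graph with girth at least 5 that is not a symmetric tree.
\begin{enumerate}
\item[(a)] If $\Delta\ge4$, then $\chiD(G)\le\Delta$.
\item[(b)] If $\Delta\ge10$, then $\chiDl(G)\le\Delta$.
\end{enumerate}
\end{thm}

The bound is attained whenever some vertex is adjacent to $\Delta-1$ leaves. Also, (a) is false for $\Delta=3$, as the Petersen graph shows. View its vertices as the 2-subsets of $\{1,\dots,5\}$. In a 3-coloring, we may assume that one class consists of the four pairs containing 5. Each other class contains one edge from each perfect matching of $K_4$, so these classes form a triangle and a star. Permuting the vertices of that triangle preserves the coloring.

Next we answer Cranston's question for every $\Delta$, in the larger class of~\cite{BKPS}. The proof does not use the bounds of~\cite{Cr} or~\cite{BKPS}.

\begin{thm}\label{listthm}
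If $G$ is connected, has no induced 4-cycle, and is not $C_6$, then $\chiDl(G)\le\Delta+1$.
\end{thm}

Finally, when $\Delta$ is large, only leaves can force $\chiD$ to be close to $\Delta$. Let $\lambda$ be the largest number of leaves adjacent to one vertex.

\begin{thm}\label{sqrtthm}
If $G$ is connected with girth at least 5, and $q=\lceil\sqrt\Delta\,\rceil$, then
\[
\chiD(G)\le\max\{\lambda+2,\ \chi(G)+3q+3\}\quad\text{and}\quad
\chiDl(G)\le\max\{\lambda+2,\ \chil(G)+3q+3\}.
\]
\end{thm}

Since $\chiD(G)\ge\max\{\lambda+1,\chi(G)\}$, this determines $\chiD(G)$ to within $3q+3$. An error of order $\sqrt\Delta$ is unavoidable: subdividing each edge of $K_{1,\Delta}$ gives a tree with $\lambda=1$ and $(\chiD-1)^2\ge\Delta$. The term $\lambda+2$ is attained by symmetric trees other than stars. Kim~\cite{Kim} proved that $\chil(G)\le(1+o(1))\Delta/\ln\Delta$ when $G$ has girth at least 5. So if $G$ is also connected and has no leaves, then
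\[
\chiDl(G)\le(1+o(1))\Delta/\ln\Delta .
\]
This order of magnitude is optimal even for $\chi$, by a result of Bollob\'as~\cite{Bol}.

\begin{keydef}
A set $S\subseteq V(G)$ is \emph{closed} if each vertex outside $S$ has at most one neighbor in $S$. We form the \emph{closure} of a set by repeatedly adding a vertex with at least two neighbors in the current set. A \emph{boundary vertex} of $S$ is a vertex of $S$ with a neighbor outside $S$.
\end{keydef}

The proofs in~\cite{CT,Cr} color greedily along a breadth-first tree. We instead grow a closed set of fixed vertices. Since each outside vertex has at most one neighbor in this set, we can recolor the outside from scratch at each step. The next lemma is the observation behind~\cite[Lemma~2]{Cr}.

\begin{lem}\label{closure}
If $G$ has no 4-cycle, then an automorphism that fixes each vertex of $S$ also fixes each vertex of the closure of $S$.
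\end{lem}

\begin{proof}
Two vertices have at most one common neighbor.
\end{proof}

To illustrate the use of closed sets, we begin with Theorem~\ref{sqrtthm}.

\begin{proof}[Proof of Theorem~\ref{sqrtthm}]
We treat lists first; let each list have size $k=\max\{\lambda+2,\chil(G)+3q+3\}$. We may assume $|V(G)|\ge3$. Let $H$ be the connected subgraph induced by the non-leaves; we take closures within $H$. Whenever we color a vertex, we delete its color from the lists of its uncolored neighbors.

Color some $w\in V(H)$ with a color $\alpha$, delete $\alpha$ from all other lists in $H$, and let $S=\{w\}$. While $S\ne V(H)$, perform the following round.
\begin{enumerate}
\item[(1)] Pick $x\in S$ and a color $c$ in the list of some vertex of $N_H(x)\setminus S$. Let $Q$ consist of $q$ such vertices, or of all of them if there are fewer. Color $Q$ with $c$, and delete $c$ from the other lists on $N_H(x)\setminus S$.
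\item[(2)] For each $v\in Q$ with $d_H(v)\ge2$, pick $u_v\in N_H(v)-x$. These vertices are distinct and uncolored, since $S$ is closed and $G$ has girth at least 5. Give them distinct colors other than $c$. Delete all these colors from the list of each uncolored vertex of $H$ with a neighbor in $Q$.
\item[(3)] Each $v\in Q$ with $d_H(v)=1$ is adjacent to a leaf of $G$. Color the leaves at each such $v$ with distinct colors, using different sets of colors for different $v$.
\item[(4)] Add $Q$ and all $u_v$ to $S$, replace $S$ by its closure, and color the uncolored vertices of $S$.
\end{enumerate}
At the end, color the remaining leaves so that leaves with a common neighbor get distinct colors.

We check that each round is possible. At its start, an uncolored $z\in V(H)$ has at most one neighbor $y$ in $S$. Its list has lost only $\alpha$, the color of $y$, at most $q$ colors in a step (2) with $y\in Q$, and one color in each step (1) with $x=y$ and $|Q|=q$. There are at most $\Delta/q\le q$ steps of the last kind, so $z$ has lost at most $2q+2$ colors. Thus any $3q+3$ colors of each original list suffice for (1) and (2). These steps delete at most $q+1$ further colors. So at least $\chil(G)$ colors remain in each list, which suffices for (4).

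For (3), suppose $v$ is adjacent to $m$ leaves, where $1\le m\le k-2$. Their lists have size at least $k-1$. Take one rainbow coloring of them. Recoloring a single leaf with a new color yields at least $m(k-1-m)\ge k-2\ge q$ different color sets, which is enough.

The vertex $w$ is fixed, as it is the only non-leaf colored $\alpha$. Suppose $S$ is fixed at the start of a round. Then each color-preserving automorphism maps $Q$ to itself. Each $u_v$ is the only vertex of its color in $N_H(Q)\setminus S$, so $u_v$ and $v$ are fixed. The other vertices of $Q$ are fixed by (3), and the closure is fixed by Lemma~\ref{closure}. So all of $H$ is fixed, and hence so are the leaves.

For $\chiD$, fix a coloring $\psi$ of $G$ with $\chi(G)$ colors. Choose $\alpha$ and the colors in (1) and (2) from $3q+3$ other colors, and use $\psi$ in (4). The color $\psi(z)$ is never deleted from the list of a vertex $z\in V(H)$, so the same proof applies.
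\end{proof}

\section{Main Result}

To extend partial colorings we use the theorem of Borodin~\cite{Bor} and Erd\H os, Rubin, and Taylor~\cite{ERT}. It states that if $H$ is connected, $|L(v)|\ge d_H(v)$ for all $v$, and $H$ has no $L$-coloring, then $|L(v)|=d_H(v)$ for all $v$, each block of $H$ is a clique or an odd cycle, and non-cut vertices in the same block have the same list. We say that an uncolored vertex \emph{sees} the colors on its neighbors.

\begin{lem}\label{extend}
Let $G$ have girth at least 5 and $\Delta\le k$. If a partial $k$-coloring does not extend to $G$, then
\begin{enumerate}
\item[(a)] some uncolored vertex sees $k$ colors; or
\item[(b)] two uncolored vertices each see $k-1$ colors; or
\item[(c)] the vertices of some uncolored path $z_1z_2z_3z_4$ all see the same set of $k-2$ colors.
\end{enumerate}
Also, a partial coloring from lists of size $k$ extends to $G$ if each uncolored vertex has at most $k-3$ colored neighbors.
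\end{lem}

\begin{proof}
Apply the theorem above to an uncolored component $H$ that cannot be colored, with the lists of available colors. If $H$ is a single vertex, we get (a). If some end-block is an odd cycle, then it has four consecutive non-cut vertices, and we get (c). Otherwise $H$ has two vertices of degree 1, and we get (b). In each case some vertex has at most two available colors, which also proves the statement about lists.
\end{proof}

We often use the following consequence of the girth: in (c), no colored vertex is adjacent to two of any three consecutive $z_i$.

For the rest of this section, $G$ is connected with girth at least 5 and $k=\Delta\ge4$. Colors $1,\dots,k-2$ are \emph{low}, and we write $\omega=k-1$ and $\alpha=k$. As in~\cite{CT,Cr}, we recognize special vertices by an unnecessary use of the last color. As in~\cite{BKPS}, the test is whether a vertex colored $\alpha$ has a neighbor colored $\omega$.

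Let $\pi$ be a $k$-coloring of $G[P]$ for some $P\subseteq V(G)$, and let $W$ be the set of vertices that it colors $\alpha$. We call these vertices \emph{marks}. The coloring $\pi$ is an \emph{anchor} if $W\neq\emptyset$ and the following hold.
\begin{enumerate}
\item[(A1)] Each mark has degree at least 2, and all its neighbors lie in $P$ and have low colors.
\item[(A2)] The coloring $\pi$ extends to a $k$-coloring of $G$.
\item[(A3)] Some set $S_0\supseteq P$ induces a connected subgraph, and is fixed pointwise by every automorphism that maps $W$ to itself and preserves an extension of $\pi$.
\end{enumerate}

\begin{lem}\label{anchor}
If $G$ has an anchor, then $\chiD(G)\le k$.
\end{lem}

\begin{proof}
We maintain a $k$-coloring $\vph$ of $G$ and a closed set $S$ that induces a connected subgraph. Initially $\vph$ extends $\pi$ and $S$ is the closure of $S_0$.

Let $x$ be a boundary vertex of $S$, and let $Q=N(x)\setminus S$. Since $x$ has a neighbor in $S$, we have $|Q|\le k-1$. Each vertex of $Q$ has no neighbor in $S\cup Q$ other than $x$. Uncolor $G-S$, and give the vertices of $Q$ arbitrary distinct colors other than $\vph(x)$. We prove two facts.

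\emph{(i) This coloring extends to $G$.} Each uncolored vertex has at most one neighbor in $S$ and at most one in $Q$. So only outcome (c) of Lemma~\ref{extend} is possible, with $k=4$ and each $z_i$ adjacent to $Q$. But then $z_1,z_2,z_3$ have distinct neighbors in $Q$, so together they see three colors, a contradiction.

\emph{(ii) Suppose all boundary vertices of $S$ have low colors, some $v\in Q$ has color $\alpha$, and $u\in N(v)-x$. Then some extension colors $u$ with $\omega$.} Coloring $u$ with $\omega$ is proper, since $v$ is its only neighbor in $Q$. Now each uncolored vertex has at most three colored neighbors, so (a) fails. Note that if $k=4$, then $Q$ has at most one low vertex, because $x$ is low. In (b) we would have $k=4$, and each of the two vertices would be adjacent to $u$ and to a vertex of $Q$ not colored $\omega$. The latter is not $v$, since $G$ has no triangle, so it is the low vertex of $Q$. This gives a 4-cycle. In (c), each color seen by the $z_i$ appears on at least three vertices with uncolored neighbors. This excludes $\alpha$ and $\omega$, so each $z_i$ sees all low colors. It has at most two low neighbors, one in $S$ and one in $Q$. So $k=4$, and all $z_i$ are adjacent to the low vertex of $Q$, a contradiction.

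A \emph{step at $x$} replaces $\vph$ by an extension as in (i), and $S$ by the closure of $S\cup Q$. We take steps until $S=V(G)$, as follows. If some boundary vertex has color $\alpha$ or $\omega$, take a step there. Otherwise take a step at any boundary vertex, and if some $v\in Q$ of degree at least 2 gets $\alpha$, use (ii). If $u$ is then still outside $S$, take the next step at $v$, and again give $u$ color $\omega$. Colors in $S$ never change. So at the end, each vertex of degree at least 2 that is colored $\alpha$ and lies in one of the sets $Q$ has a neighbor colored $\omega$.

Finally, recolor with $\omega$ each vertex outside $W$ that has degree at least 2, has color $\alpha$, and has no neighbor colored $\omega$. These vertices are pairwise nonadjacent, and none lies in $P$ or in any $Q$. So the new coloring is proper, extends $\pi$, and keeps each $Q$ rainbow. The marks are now exactly the vertices of degree at least 2 that have color $\alpha$ and no neighbor colored $\omega$. Thus each color-preserving automorphism maps $W$ to itself, and (A3) shows that $S_0$ is fixed. If $S$ is fixed before a step, then so is the rainbow set $N(x)\setminus S$. By Lemma~\ref{closure} and induction, all vertices are fixed.
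\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Suppose $G$ is a counterexample. By the result of Collins and Trenk on trees, $G$ has a cycle; let $g$ be its girth. By Lemma~\ref{anchor}, $G$ has no anchor. In each construction below, (A1) is immediate.

\begin{claim}\label{c:deg}
Each vertex on a cycle has degree $k-1$ or $k$.
\end{claim}

Otherwise make such a vertex $w$ the only mark, give its neighbors distinct low colors, and let $S_0=P=N[w]$. Each uncolored vertex has at most one colored neighbor, so (A2) holds by Lemma~\ref{extend}. Clearly (A3) holds.

\begin{claim}
The girth $g$ is at most 6.
\end{claim}

Suppose $g\ge7$, and let $C$ be a shortest cycle. Choose marks $w_1,w_2,w_3$ that split $C$ into three arcs, each of length $\lfloor g/3\rfloor$ or $\lceil g/3\rceil$. Let $P=N[w_1]\cup N[w_2]\cup N[w_3]$ and $S_0=P\cup V(C)$. Since $2\lceil g/3\rceil<g$, the arcs are the only paths of length at most $\lceil g/3\rceil$ that join two marks. So an automorphism that permutes the marks maps $C$ to itself. Further, as $\lceil g/3\rceil\ge3$, each neighbor of a mark off $C$ has no other neighbor in $P$, and the only edges within $N(W)$ are the middle edges of arcs of length 3.

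At each mark, give the neighbors off $C$ distinct low colors. We color the neighbors on $C$ with 1 and 2. If $g\in\{7,8\}$, then exactly one mark lies on two arcs of equal length. Give its two neighbors on $C$ different colors, and complete the coloring properly. If $g\ge9$, then for all $i<j$, on the arc from $w_i$ to $w_j$ color the neighbor of $w_i$ with 1 and the neighbor of $w_j$ with 2. Now $w_i$ has exactly $i-1$ neighbors on $C$ colored 2. In both cases no nontrivial symmetry of $C$ preserves the marks and these colors, so (A3) holds.

Uncolored vertices see only low colors, so only outcome (c) of Lemma~\ref{extend} could prevent an extension. In that case each of $z_1$ and $z_2$ has two colored neighbors, and so has neighbors in at least two of the three sets $N(w_i)$. Thus both have a neighbor in the same $N(w_i)$, which gives a cycle of length 3 or 5. So (A2) holds, and we have an anchor.

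\medskip
In the next two claims, $w_1aw_2$ is a path on a shortest cycle. The marks are $w_1$ and $w_2$, the vertex $a$ gets color 1, and $S_0=P$. Write $X=N(w_1)-a=\{x_1,x_2,\dots\}$ and $Y=N(w_2)-a=\{y_1,y_2,\dots\}$. By Claim~\ref{c:deg}, these disjoint sets have size $k-2$ or $k-1$. We specify the colors on each by a sequence of length $k-1$, ignoring the last entry if the size is $k-2$. An automorphism as in (A3) fixes $a$, and either swaps $X$ and $Y$ or maps each to itself.

\begin{claim}
The girth $g$ is 5.
\end{claim}

Suppose $g=6$. Let $Z$ be the set of vertices with a neighbor in $X$ and a neighbor in $Y$, and let $P=N[w_1]\cup N[w_2]\cup Z$. By the girth, both $Z$ and $X\cup Y\cup\{a\}$ are independent, and $a$ has no neighbor in $Z$. We view $Z$ as the edge set of a simple bipartite graph $B$ with parts $X$ and $Y$. Note that $Z\ne\emptyset$, and label the vertices so that $x_1y_1$ is an edge of $B$.

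We color $Z$ with $\omega$, except for at most two \emph{special} vertices, which get low colors. Any such coloring satisfies (A2). Indeed, an uncolored vertex adjacent to $X\cup Y\cup\{a\}$ has only one colored neighbor, by the girth and the definition of $Z$. So a vertex that sees $j\ge2$ colors is adjacent to at least $j-1$ special vertices. This rules out (a). In (b) we would get a 4-cycle, and in (c) we would need three special vertices.

For (A3), it suffices to fix $X\cup Y$, by Lemma~\ref{closure}. There are three cases.

First suppose $k\ge5$ or $|Z|=1$. Color $X$ with $(1,1,2,\dots,k-2)$ and $Y$ with $(2,1,2,\dots,k-2)$. If $k\ge5$, give the edge $x_1y_1$ of $B$ color 3. In either case this edge is fixed. Its ends have different colors, so they are fixed, and $X$ and $Y$ are not swapped. The sets $X-x_1$ and $Y-y_1$ are rainbow, so they are fixed too.

Next suppose $k=4$, $|X|=|Y|=3$, and $B$ has two disjoint edges, say $x_1y_1$ and $x_2y_2$. Color $X$ with $(1,2,1)$ and $Y$ with $(1,2,2)$, and give these two edges colors 2 and 1, respectively. The multisets of colors on $X$ and $Y$ differ, so there is no swap. The special vertices fix $x_1,y_1,x_2,y_2$, and hence also $x_3,y_3$.

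In the remaining case, $k=4$ and $|Z|\ge2$. Color $X$ with $(1,1,2)$ and $Y$ with $(1,2,1)$, and give the edge $x_1y_1$ color 2. There is no swap: either $|X|\ne|Y|$, or both sets have size 2 and their multisets differ, or the edges of $B$ form a star with at least two edges. So $x_1$ and $y_1$ are fixed, and $X-x_1$ and $Y-y_1$ are again rainbow.

\begin{claim}\label{c:five}
We have $k=4$, and for every path $w_1aw_2$ on a 5-cycle, the edges between $X$ and $Y$ form a perfect matching of $X\cup Y$.
\end{claim}

These edges form a nonempty matching, say $\{x_iy_i: i\le m\}$. Let $P=N[w_1]\cup N[w_2]$. Every proper coloring of $X\cup Y$ with low colors satisfies (A2). To see this, note that an uncolored vertex has at most one neighbor in each of $N(w_1)$ and $N(w_2)$. So only (c) is possible, with $k=4$, and with each $z_i$ adjacent to both $X$ and $Y$. Three consecutive $z_i$ have distinct neighbors in $X$, and $|X|\le3$. So $z_1$ and $z_4$ have the same neighbor in $X$. The same holds for $Y$, which gives a 4-cycle.

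If $k\ge5$, color $X$ with $(1,1,2,\dots,k-2)$ and $Y$ with $(3,2,3,\dots,k-2,1)$. This coloring is proper. Color 1 appears twice on $X$ and at most once on $Y$, so there is no swap. The edge $x_1y_1$ is the only matching edge with color 1 in $X$ and color 3 in $Y$, so its ends are fixed. Since $X-x_1$ and $Y-y_1$ are rainbow, (A3) holds.

So $k=4$. Suppose the matching is not perfect; then $m\le2$. If $m=1$, color $X$ with $(1,1,2)$ and $Y$ with $(2,2,1)$. If $m=2$, we may assume $|X|=3$, and we color $X$ with $(1,2,1)$ and $Y$ with $(2,1,2)$. Counting color 1 again excludes a swap. On each side, the matched vertices are rainbow and so are the unmatched vertices. So (A3) holds.

\begin{claim}
There is no counterexample.
\end{claim}

By Claim~\ref{c:five}, if a 2-edge path lies on a 5-cycle, then so does each 3-edge path that extends it. In particular, if an edge lies on a 5-cycle, then so does each 2-edge path that contains it. Since $G$ is connected, every path with at most three edges lies on a 5-cycle. Thus $G$ has diameter 2. Claim~\ref{c:five} also shows that the ends of each 2-edge path have equal degree. Applying this around a 5-cycle shows that adjacent vertices have equal degree, so $G$ is 4-regular. But Hoffman and Singleton~\cite{HS} proved that a regular graph with girth 5 and diameter 2 has degree 2, 3, 7, or 57. This contradiction completes the proof.
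\end{proof}

\section{List Coloring}

We first prove Theorem~\ref{listthm}. If $G$ has no induced 4-cycle, then the common neighbors of two nonadjacent vertices form a clique, and so are rainbow. This gives the following substitute for Lemma~\ref{closure}.
\begin{equation}\tag{$*$}
\text{A color-preserving automorphism that fixes two nonadjacent neighbors of $v$ fixes $v$.}
\end{equation}
The next lemma adapts the argument for $C_4$-free graphs in~\cite{BKPS} to lists.

\begin{lem}\label{greedy}
Let $G$ be connected with no induced 4-cycle, and with lists of size $\Delta+1$. Let $S$ induce a connected subgraph and contain $N[w]$ for some $w$, and let $\alpha$ be a color. Every coloring of $S$ from the lists extends to $G$ so that
\begin{enumerate}
\item[(i)] each vertex outside $S$ colored $\alpha$ has degree $\Delta$ and a rainbow neighborhood; and
\item[(ii)] the identity is the only color-preserving automorphism that fixes $S$ pointwise.
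\end{enumerate}
Moreover, for one vertex $s\notin S$ with a neighbor in $S$, we may prescribe any color of $L(s)-\alpha$ that is not used on $N(s)\cap S$.
\end{lem}

\begin{proof}
We enlarge $S$ repeatedly. Choose $v\notin S$ such that $K=N(v)\cap S$ is nonempty, starting with $v=s$. If $K$ is not a clique, color $v$, using $\alpha$ only if there is no other choice, and add $v$ to $S$. This respects (i), and $(*)$ applies to $v$.

If $K$ is a clique, let $M=\{v'\notin S: N(v')\cap S=K\}$. Since $w\in S\setminus K$, some vertex of $K$ has a neighbor in $S\setminus K$. Its degree shows that $|M|+|K|\le\Delta$. So we can color $M$ greedily, starting with $v$, using distinct colors that avoid $\alpha$ and the colors on $K$. An automorphism that fixes $S$ pointwise maps $M$ to itself. If it preserves colors, then it fixes $M$ pointwise. Add $M$ to $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{listthm}]
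Suppose $G$ has no distinguishing coloring from some lists of size $\Delta+1$. Call an induced path $x_1wx_2$ \emph{sharing} if $L(x_1)\cap L(x_2)\ne\emptyset$.

\begin{claim}
The graph $G$ is regular and has a sharing path.
\end{claim}

If some $w$ has degree less than $\Delta$, make $N[w]$ rainbow, let $\alpha$ be the color of $w$, and apply Lemma~\ref{greedy} with $S=N[w]$. By (i), $w$ is fixed, so all vertices are fixed.

If there is no sharing path, then in every coloring from the lists each closed neighborhood is rainbow. So it suffices to fix one vertex $w$. Give $w$ any color, and delete this color from all other lists. Now color $G-w$ greedily, in order of decreasing distance from $w$.

\medskip
Given a sharing path $x_1wx_2$, choose $\beta\in L(x_1)\cap L(x_2)$ and $\alpha\in L(w)-\beta$. The \emph{base coloring} of $N[w]$ uses $\alpha$ on $w$, uses $\beta$ on $x_1$ and $x_2$, and uses distinct further colors on the other vertices. Let $K$ be the clique $N(x_1)\cap N(x_2)$, and let $U_i=N(x_i)\setminus K$. Since $w$ is adjacent to $x_1$, $x_2$, and all of $K-w$, we have $|U_1|=|U_2|=\Delta-|K|\ge1$.

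\begin{claim}\label{c:share}
For every sharing path $x_1wx_2$, neither of its edges lies in a triangle. Each vertex of $U_i$ has $x_i$ as its only neighbor in $N[w]$, and has both $\alpha$ and $\beta$ in its list.
\end{claim}

Extend the base coloring by Lemma~\ref{greedy}. Then $w$ is the only vertex colored $\alpha$ with two neighbors colored $\beta$, so $N[w]\setminus\{x_1,x_2\}$ is fixed. Since the coloring is not distinguishing, no neighbor of $w$ is adjacent to exactly one of $x_1,x_2$. The same applies with any vertex of $K$ in place of $w$. So there are no edges between $K$ and $U_1\cup U_2$, and $U_1\cup U_2$ is disjoint from $N[w]$. If $s\in U_i$ had a neighbor $y\in N(w)-x_i$, then $y$ would be adjacent to $x_i$, as $G$ has no induced 4-cycle. So $y$ would lie in $K\cup U_i$, which we have just excluded.

Now extend the base coloring by giving $U_1$ distinct colors other than $\alpha$ and $\beta$. Let $A$ be the set of these colors. Suppose some $s\in U_2$ has a color in its list outside $A\cup\{\alpha,\beta\}$. Apply Lemma~\ref{greedy} with $S=N[w]\cup U_1$, prescribing this color for $s$. Again $w$ is fixed. Now $x_1$ and $x_2$ cannot be swapped, so $S$ is fixed, a contradiction. Hence $L(s)\subseteq A\cup\{\alpha,\beta\}$ for all $s\in U_2$. Since $|A|=\Delta-|K|$, this forces $K=\{w\}$ and $\alpha,\beta\in L(s)$. The same holds for $U_1$ by symmetry. As $K$ has no neighbor in $U_1\cup U_2$, the claim follows.

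\begin{claim}
There is no counterexample.
\end{claim}

Fix a sharing path $x_1wx_2$ and its base coloring. For each $s\in U_i$, the path $wx_is$ is sharing, so Claim~\ref{c:share} shows that $U_i$ is independent. Following~\cite{Cr}, we use $\alpha$ a second time, on a vertex $u\in U_1$. Let $T$ be the set of vertices $t\in N(u)\setminus(U_2\cup\{x_1\})$ such that $ut$ lies in no triangle. Then $T$ is independent and disjoint from $N[w]\cup U_1\cup U_2$. If $t\in N(u)-x_1$ and $\beta\in L(t)$, then $x_1ut$ is sharing, so $t\in T\cup U_2$.

We color $T$, $U_2$, and $U_1-u$, in this order, avoiding $\alpha$ and $\beta$. Call $u$, $x_2$, and $x_1$ their respective \emph{parents}. Each set is independent and has at most $\Delta-1$ vertices. So within each set we can give distinct colors to those vertices whose only previously colored neighbor is the parent. We check that the others can be colored too.
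\begin{itemize}
\item Besides $u$, a vertex of $T$ has colored neighbors only in $N(w)\setminus\{x_1,x_2\}$, so it has at most $\Delta-2$ of these.
\item A vertex of $U_2$ has at most one neighbor in $T\cup\{u\}$, since otherwise we get an induced 4-cycle or a triangle on an edge $ut$ with $t\in T$.
\item A vertex of $U_1-u$ has no neighbor in $T$ and at most one in $U_2$, as $G$ has no induced 4-cycle.
\end{itemize}
So a color is always available if $\Delta\ge3$. If $\Delta=2$, then $U_1-u$ is empty, and we can fail only if $U_2$ has a neighbor in $T$; but then $G=C_6$.

Apply Lemma~\ref{greedy} with $S=N[w]\cup U_1\cup U_2\cup T$. The only neighbor of $u$ colored $\beta$ is $x_1$. So $w$ is the only vertex colored $\alpha$ with two neighbors colored $\beta$, and it is fixed. Since $x_1$ has two neighbors colored $\alpha$ and $x_2$ has only one, $N[w]$ and $u$ are fixed. Now consider $T$, $U_2$, and $U_1-u$ in turn. Each is mapped to itself by every color-preserving automorphism. A vertex in one of these sets with two previously colored neighbors is fixed by $(*)$, since the edge to its parent lies in no triangle. The remaining vertices of the set have distinct colors. So $S$ is fixed, and the coloring is distinguishing.
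\end{proof}

For Theorem~\ref{main}(b) we need a theorem of Haxell~\cite{Hax}. It states that a graph has an $L$-coloring if each list has size at least $2d$, where $d\ge1$, and for each vertex $v$, each color of $L(v)$ lies in the lists of at most $d$ neighbors of $v$.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let the lists have size $k=\Delta\ge10$. Trees are handled by~\cite{CT,FGHSW}, so assume $G$ has a cycle. Repeatedly deleting leaves yields a connected subgraph $G_0$ that every automorphism maps to itself. A distinguishing coloring of $G_0$ extends to one of $G$: each vertex has at most $k-1$ children in the pendant trees, and we give them distinct colors. So we may assume that all degrees lie between 2 and $k$.

Call a vertex \emph{rich} if it has distinct neighbors $a_1,a_2,b_1,b_2$ for which there are distinct colors $\beta\in L(a_1)\cap L(a_2)$ and $\gamma\in L(b_1)\cap L(b_2)$.

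\medskip
\noindent\textbf{Case 1: No vertex is rich.}
Color any vertex $w$, delete its color from all other lists, and let $S=\{w\}$. While $S\ne V(G)$, choose a boundary vertex $x$ and let $Q=N(x)\setminus S$. Let $m=k-1$ if $x=w$, and $m=k-2$ otherwise. Then $|Q|\le m+1$, and each vertex of $Q$ has at least $m$ available colors. By Hall's theorem we can make $Q$ rainbow, unless $m+1$ of its vertices have the same available colors. In that case $x$ would be rich.

Each uncolored vertex $v$ now has at least $k-3$ available colors. As $v$ is not rich, at most one of them lies in the lists of more than three neighbors of $v$. Discarding that color leaves at least 6. By Haxell's theorem, we can color the closure of $S\cup Q$, which becomes the new $S$. In the end $w$ is fixed, and so are all vertices, by Lemma~\ref{closure} and induction.

\medskip
\noindent\textbf{Case 2: Some vertex $w$ is rich.}
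Color $a_1,a_2$ with $\beta$ and $b_1,b_2$ with $\gamma$, and give the rest of $N[w]$ distinct further colors. Let $\alpha$ be the color of $w$. A \emph{copy} is a vertex other than $w$ that has color $\alpha$ and has the same multiset of colors on its neighborhood as $w$. At most $k-1$ colors appear on the closed neighborhood of a copy, so a copy can always be recolored.

We color in rounds. Between rounds, the colored vertices form a closed set $S$, which induces a connected subgraph, together with at most two \emph{open pairs} outside $S$. An open pair consists of two vertices that have a common neighbor in $S$ and the same color, which is not $\alpha$. No edge joins two open pairs. Initially the open pairs are $\{a_1,a_2\}$ and $\{b_1,b_2\}$.

To \emph{close up}, let $S$ consist of the colored vertices not in open pairs, and extend the coloring to $G$. Enlarge $S$ to the smallest closed set that contains both or neither of the vertices of each open pair. Pairs inside $S$ cease to be open. Then uncolor everything outside $S$ and the open pairs. We close up after coloring $N[w]$ and after each round.

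To \emph{color the fan} at a colored vertex $y$ means to color all its uncolored neighbors, as follows. Call such a neighbor \emph{private} if $y$ is its only colored neighbor. The private neighbors get distinct colors; this is possible, since $y$ will always have a colored neighbor. The nonprivate ones avoid $\alpha$, and if two of them have neighbors in the same open pair, then they get distinct colors.

Each round will color at most three fans, with at most one pair open while it does so. Hence each uncolored vertex always has at most six colored neighbors: one in $S$, one in each of two pairs, and one in each fan. So Lemma~\ref{extend} allows us to close up. Further, at most two vertices of a fan have neighbors in the open pair. So in any order of coloring, each nonprivate neighbor has at least $k-6-2\ge2$ choices.

To \emph{expand} $y$, color the fan at $y$. If a vertex $s$ of this fan gets $\alpha$, then also color the fan at $s$, in such a way that $s$ is not a copy. This is possible for the following reason. At that time $y$ is the only colored neighbor of $s$. If all other neighbors of $s$ are private, then at most one color repeats on $N(s)$, whereas two repeat on $N(w)$. Otherwise we color a nonprivate neighbor last, and use its two choices.

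A round proceeds as follows. If no pair is open, expand a boundary vertex of $S$. Otherwise choose an open pair $\{v_1,v_2\}$, declare it no longer open, and expand $v_2$. Then color the fan at $v_1$ with two changes: the private neighbors also avoid $\alpha$, and the last vertex colored may repeat the color of an earlier private neighbor. The fan has at most $k-1$ vertices, so this is possible, and the last vertex has at least two choices. If two private neighbors get the same color, they form a new open pair; it has no edge to the other open pair.

We can ensure that the multisets of colors on $N(v_1)$ and $N(v_2)$ differ. At the start of the round, all neighbors of $v_1$ and $v_2$ except their common neighbor are uncolored. If the fan at $v_2$ uses $\alpha$, then $v_2$ has more neighbors colored $\alpha$ than $v_1$ does. Otherwise the fan at $v_1$ is nonempty, and we use the two choices for its last vertex.

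Each round enlarges $S$, so eventually $S=V(G)$. Now recolor all copies. No copy lies in $N[w]$ or in a fan, and no neighborhood of a vertex colored $\alpha$ changes. So no copy remains, and $w$ is fixed.

We show by induction that, between rounds, $S$ is fixed by the final coloring, and each color-preserving automorphism maps each open pair to itself. This holds for the initial coloring of $N[w]$, and closing up preserves it by Lemma~\ref{closure}. In a round with a chosen pair, $v_1$ and $v_2$ are fixed because their multisets differ. Now consider the fans of the round in order. The center $y$ is fixed, and so is each previously colored vertex outside the open pair. A nonprivate neighbor of $y$ either has a second fixed neighbor, or is among the at most two vertices of the fan with a neighbor in the open pair, which have distinct colors. Either way it is fixed. The private neighbors are fixed by their colors, apart from a new open pair, which is mapped to itself. This completes the induction, so the coloring is distinguishing.
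\end{proof}

We end with the cases that remain open. Theorem~\ref{main} does not classify the graphs with $\Delta=3$ that need four colors. Besides the symmetric trees and the Petersen graph, these include the Heawood graph~\cite{BP}. For lists and $4\le\Delta\le9$, we obtain only the bound $\Delta+1$ of Theorem~\ref{listthm}. A positive answer to the following question would close both gaps.

\begin{question}
Let $G$ be connected with girth at least 5 and $\Delta\ge3$. If $G$ is not a symmetric tree, the Petersen graph, or the Heawood graph, must $\chiDl(G)\le\Delta$?
\end{question}

\end{document}
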